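\documentclass[11pt,letterpaper]{article}

\usepackage[vmargin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,bm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{remark}{Remark}

\newcommand{\rr}{\mathbf r}
\newcommand{\acc}{\mathbf a}
\newcommand{\nn}{\mathbf n}
\newcommand{\XX}{\mathbf X}
\newcommand{\YY}{\mathbf Y}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\TT}{\boldsymbol{\mathsf T}}
\newcommand{\CC}{\boldsymbol{\mathsf C}}
\newcommand{\JJ}{\boldsymbol{\mathsf J}}
\newcommand{\PP}{\boldsymbol{\mathsf P}}
\newcommand{\HH}{\boldsymbol{\mathsf H}}
\newcommand{\MM}{\boldsymbol{\mathsf M}}
\newcommand{\NN}{\boldsymbol{\mathsf N}}
\newcommand{\Id}{\boldsymbol{\mathsf I}}
\newcommand{\xxi}{\boldsymbol\xi}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Tendex Lines and Finite-Time Deformation: The Rigidity of Tidal Alignment}
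\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    For particles released from rest, tendex lines are known to be the limit of Cauchy--Green tensorlines as the observation time $\tau$ tends to zero. We determine how fast this limit is approached and when it is an identity. In any dimension and for any smooth potential, if the commutator of the Cauchy--Green and tidal tensors is $o(\tau^6)$ on an open set, then it vanishes over a finite time interval at every point of a dense open subset. This happens precisely when the potential is, locally on such a subset, a sum of functions of distances with mutually orthogonal gradients. The exponent six cannot be lowered. For Newtonian vacuum fields in three dimensions, we classify all possible rates without assuming any symmetry. Alignment is exact for a constant tidal tensor, a point mass, and a line mass in a coaxial quadratic potential. The misalignment angle is of order $\tau^4$ for a periodic row of line masses, possibly with a uniform field along the lines. It is of order $\tau^2$ for every other field, including the lunar field frozen in Earth's freely falling frame.
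\end{abstract}

\noindent\textbf{A small ball of test particles dropped in a gravitational field begins to deform along the axes of the local tidal tensor. As it falls, it generally meets tidal axes with other orientations, so its directions of greatest and least accumulated stretching drift away from the initial ones. We show that this drift has only two chances to appear. If it is absent throughout a region at second and fourth order in time, it does not develop. In empty space, the fields that avoid the second-order drift form four explicit families, and three of them avoid the drift altogether. In these three, a picture of the tendex lines is also an exact picture of the principal directions of finite-time deformation.}

\section{Introduction}

Tendex lines follow the eigenvectors of the tidal tensor $\TT$ \citep{NicholsEtAl2011}. The stretchlines and squeezelines of Lagrangian coherent structure theory follow those of the Cauchy--Green tensor $\CC_\tau$ \citep{Haller2023}. Beron-Vera \citep{BeronVera2026} recently related the two for particles released from rest in an autonomous field. His expansion $\CC_\tau=\Id+\tau^2\TT+O(\tau^4)$ makes the principal directions agree as $\tau\downarrow0$ wherever the tidal eigenvalues are distinct, and he cautioned that agreement at finite $\tau$ does not follow. We ask how large the disagreement is, and in which fields there is none.

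Two symmetric tensors have a common eigenbasis exactly when they commute, so the question concerns $[\CC_\tau,\TT]=\CC_\tau\TT-\TT\CC_\tau$. Its vanishing on a time interval imposes infinitely many differential equations on the potential. Our first result, in Sec.~\ref{sec:general}, is that the first two imply all the others, in every dimension and for any eigenvalue multiplicities. We also solve these two equations. Our second result, in Sec.~\ref{sec:vacuum}, solves the first equation alone for harmonic potentials in three dimensions. This fixes the order of the misalignment for every static Newtonian vacuum field. It also produces the single family of such fields that satisfies the first equation and violates the second.

Short-time expansions of the Cauchy--Green tensor underlie objective Eulerian coherent structures \citep{SerraHaller2016}. Nolan, Serra, and Ross \citep{NolanEtAl2020} develop them to higher order for general velocity fields, with a quadratic coefficient that reduces to $\TT$ at rest. The expansion in Sec.~\ref{sec:expansion} is a routine calculation of this kind. Deformations with fixed principal axes occur in the Zel'dovich approximation \citep{Zeldovich1970} and, more generally, in the omni-potential flows of Frisch et al.\ \citep{FrischEtAl2012}. Those flows are defined kinematically, whereas ours must obey Newton's law in a static field. We use standard identities for Codazzi tensors \citep[Ch.~16]{Besse1987}, and an algebraic constraint on Jacobians with a common eigenframe that is familiar from conservation laws \citep{JenssenKogan2010}. Both are derived where needed. We are not aware of an earlier reduction to two conditions or of either classification.

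Throughout, particles are noninteracting test particles, the axes do not rotate, and the potential is independent of time. It may contain a linear term representing the acceleration of the frame, as in the lunar model of \citep{BeronVera2026}. The tensors $\CC_\tau$ and $\TT$ are always compared at the release point.

\section{Deformation beyond quadratic order}
\label{sec:expansion}

Let $U$ be smooth on an open set $\Omega\subset\mathbb R^n$, and put
\begin{equation}
    \acc=\nabla U,\qquad \TT=D^2U,\qquad S=D^3U,\qquad W=\tfrac12|\acc|^2.
\end{equation}
We write $\nabla_{\XX}=\XX\cdot\nabla$, so that $S(\XX,\YY,\ZZ)=\YY\cdot(\nabla_{\XX}\TT)\ZZ$ is symmetric in its three arguments. A prime always denotes $\nabla_{\acc}$. It is the derivative along a \emph{field line}, an integral curve of $\acc$, which need not be a particle trajectory. In this notation,
\begin{equation}
    \acc'=\TT\acc=\nabla W,\qquad D^2W=\TT^2+\TT'.
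    \label{eq:W}
\end{equation}

Let $F_t(\rr_0)$ solve $\ddot\rr=\acc(\rr)$ with $\rr(0)=\rr_0$ and $\dot\rr(0)=\mathbf0$. It is even in $t$, and $F_t=\rr_0+\frac12t^2\acc+\frac1{24}t^4\TT\acc+O(t^6)$. Since $\TT''=D^2\TT(\acc,\acc)+\nabla_{\TT\acc}\TT$, the tidal tensor met by the particle is
\begin{equation}
    \TT(F_t)=\TT+\tfrac12t^2\TT'+t^4\NN+O(t^6),
    \qquad \NN:=\tfrac18\TT''-\tfrac1{12}\nabla_{\TT\acc}\TT.
\end{equation}
The deformation gradient $\JJ=DF_t$ obeys $\ddot\JJ=\TT(F_t)\JJ$, with $\JJ(0)=\Id$ and $\dot\JJ(0)=0$. Matching powers of $t$ gives
\begin{equation}
    \JJ=\Id+\frac{t^2}{2}\TT+\frac{t^4}{24}(\TT^2+\TT')
    +\frac{t^6}{720}(24\NN+6\TT'\TT+\TT\TT'+\TT^3)+O(t^8).
    \label{eq:J}
\end{equation}
Hence $\CC_\tau=\JJ(\tau)^\top\JJ(\tau)$ is
\begin{equation}
    \begin{aligned}
    \CC_\tau={}&\Id+\tau^2\TT+\frac{\tau^4}{12}(4\TT^2+\TT')\\
    &+\frac{\tau^6}{360}\bigl(24\NN+11(\TT\TT'+\TT'\TT)+16\TT^3\bigr)+O(\tau^8).
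    \end{aligned}
    \label{eq:C}
\end{equation}

It follows that $[\CC_\tau,\TT]=\frac1{12}\tau^4[\TT',\TT]+O(\tau^6)$. The first condition for alignment is therefore
\begin{equation}
    [\nabla_{\acc}\TT,\TT]=0.
    \tag{A}\label{eq:A}
\end{equation}
If it holds on an open set, differentiation gives $[\TT'',\TT]=0$, and then $[\CC_\tau,\TT]=-\frac1{180}\tau^6[\nabla_{\TT\acc}\TT,\TT]+O(\tau^8)$. The second condition is
\begin{equation}
    [\nabla_{\TT\acc}\TT,\TT]=0.
    \tag{B}\label{eq:B}
\end{equation}

To express these conditions as angles, let $\xxi$ be a unit eigenvector of $\TT$ with a simple eigenvalue, and let $\xxi^\tau$ be the nearby unit eigenvector of $(\CC_\tau-\Id)/\tau^2$. Terms in Eq.~\eqref{eq:C} that commute with $\TT$ have $\xxi$ as an eigenvector. A perturbation $\epsilon\nabla_{\XX}\TT$ changes $\xxi$ by $\epsilon\nabla_{\XX}\xxi$ to first order. Thus
\begin{align}
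    \xxi^\tau&=\xxi+\frac{\tau^2}{12}\nabla_{\acc}\xxi+O(\tau^4)
    &&\text{in general},\label{eq:angle2}\\
    \xxi^\tau&=\xxi-\frac{\tau^4}{180}\nabla_{\TT\acc}\xxi+O(\tau^6)
    &&\text{if \eqref{eq:A} holds near $\rr_0$}.\label{eq:angle4}
\end{align}
By Eq.~\eqref{eq:angle2}, the principal directions of deformation are, up to $O(\tau^4)$, the tendex directions one sixth of the way along the particle's displacement.

\section{The finite-time connection: two conditions suffice}
\label{sec:general}

We now prove that \emph{the following statements are equivalent for a smooth potential on $\Omega\subset\mathbb R^n$.}
\begin{enumerate}
    \item[(a)] At every point of $\Omega$, $[\CC_\tau,\TT]=o(\tau^6)$.
    \item[(b)] Conditions \eqref{eq:A} and \eqref{eq:B} hold on $\Omega$.
    \item[(c)] Near each point of a dense open subset of $\Omega$,
    \begin{equation}
        U=f_1(h_1)+\dots+f_N(h_N),\qquad \nabla h_i\cdot\nabla h_j=\delta_{ij},
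        \label{eq:normalform}
    \end{equation}
    for some $N\le n$ and smooth functions $f_i$ and $h_i$.
    \item[(d)] Near each point of a dense open subset of $\Omega$, $DF_\tau$ is symmetric and $[\CC_\tau,\TT]=0$ for all sufficiently small $\tau$.
\end{enumerate}
\emph{If $U$ is real analytic and $\Omega$ is connected, then} (a) \emph{on any nonempty open subset implies $[\CC_\tau,\TT]=0$ at every release point, for as long as the particle remains in $\Omega$.}

Section~\ref{sec:expansion} shows that (a) and (b) are equivalent. It also shows, by continuity, that (d) implies (b). It remains to pass from (b) to (c) and from (c) to (d).

\subsection{Quantities conserved along field lines}
\label{sec:conserved}

The number of distinct eigenvalues of $\TT$ is locally constant on a dense open set, and we work there. Write $\TT=\sum_i\lambda_i\PP_i$, with distinct smooth $\lambda_i$ and smooth orthogonal projections $\PP_i$ onto the eigenspaces $E_i$. For any tensor field $\MM=\sum_im_i\PP_i$, differentiating $\MM\PP_k=m_k\PP_k$ and comparing with the case $\MM=\TT$ gives
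\begin{equation}
    \begin{aligned}
    \PP_k(\nabla_{\XX}\MM)\PP_k&=(\nabla_{\XX}m_k)\PP_k,\\
    \PP_j(\nabla_{\XX}\MM)\PP_k&=\frac{m_j-m_k}{\lambda_j-\lambda_k}\,\PP_j(\nabla_{\XX}\TT)\PP_k,\qquad j\ne k.
    \end{aligned}
    \label{eq:blocks}
\end{equation}
Taking $\MM=\PP_i$ shows that $[\nabla_{\XX}\TT,\TT]=0$ if and only if every $\nabla_{\XX}\PP_i$ vanishes. We call such a vector $\XX$ \emph{nonrotating}. Conditions \eqref{eq:A} and \eqref{eq:B} say that $\acc$ and $\TT\acc$ are nonrotating. We will show that each component $\XX_i:=\PP_i\acc$ then has the same property.

Assume at first only \eqref{eq:A}. The $E_i$ are fixed subspaces along each field line, and Eq.~\eqref{eq:W} gives
\begin{equation}
    \XX_i'=\lambda_i\XX_i,\qquad D^2W=\sum_i\mu_i\PP_i,\qquad \mu_i=\lambda_i^2+\lambda_i'.
    \label{eq:mu}
\end{equation}
Along one field line, choose constant vectors $\XX\in E_i$, $\YY\in E_j$, and $\ZZ\in E_k$, with $j\neq k$ and $i$ arbitrary. Differentiating $W=\frac12|\nabla U|^2$ three times yields
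\begin{equation}
    D^3W(\XX,\YY,\ZZ)=S(\XX,\YY,\ZZ)'+(\lambda_i+\lambda_j+\lambda_k)S(\XX,\YY,\ZZ).
\end{equation}
Equation~\eqref{eq:blocks} with $\MM=D^2W$ evaluates the same quantity as
\begin{equation}
    D^3W(\XX,\YY,\ZZ)=\beta_{jk}S(\XX,\YY,\ZZ),\qquad
    \beta_{jk}:=\frac{\mu_j-\mu_k}{\lambda_j-\lambda_k}.
    \label{eq:beta}
\end{equation}
Since $\beta_{jk}=\lambda_j+\lambda_k+(\lambda_j-\lambda_k)'/(\lambda_j-\lambda_k)$, comparison gives
\begin{equation}
    \left(\frac{S(\XX,\YY,\ZZ)}{\lambda_j-\lambda_k}\right)'
    =-\lambda_i\,\frac{S(\XX,\YY,\ZZ)}{\lambda_j-\lambda_k}.
    \label{eq:transport}
\end{equation}
This rate is opposite to that of $\XX_i$ in Eq.~\eqref{eq:mu}. For fixed $j,k,\YY,\ZZ$, each of the numbers
\begin{equation}
    c_i:=\frac{S(\XX_i,\YY,\ZZ)}{\lambda_j-\lambda_k}
    \label{eq:ci}
\end{equation}
is therefore constant along the field line.

Suppose $c_i\neq0$ and $i\ne k$. Both $D^3W$ and $S$ are symmetric, so exchanging $\XX$ and $\YY$ in Eq.~\eqref{eq:beta} gives $\beta_{ik}=\beta_{jk}$. With $\beta=\beta_{jk}$ and $\alpha=\mu_k-\beta\lambda_k$, this reads $\mu_i=\alpha+\beta\lambda_i$, which also holds for $i=k$. All eigenvalues with $c_i\ne0$ thus obey the same Riccati equation,
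\begin{equation}
    \lambda_i'=\alpha+\beta\lambda_i-\lambda_i^2.
\end{equation}
Consequently, the moments $M_\ell=\sum_ic_i\lambda_i^\ell$ satisfy
\begin{equation}
    M_{\ell+1}=\alpha M_{\ell-1}+\beta M_\ell-\frac1\ell M_\ell',\qquad \ell\ge1.
    \label{eq:moments}
\end{equation}
Condition \eqref{eq:A} gives $M_0\equiv0$, and condition \eqref{eq:B} gives $M_1\equiv0$. When both hold, Eq.~\eqref{eq:moments} makes every moment vanish. The $\lambda_i$ are distinct, so their Vandermonde matrix is invertible and all $c_i$ vanish. As $j\neq k$, $\YY$, and $\ZZ$ were arbitrary, each $\XX_i$ is nonrotating.

\subsection{The form of the potential}

Assume (b). We now know that $S(\XX_l,\YY,\ZZ)=(\nabla_{\XX_l}\lambda_k)\,\YY\cdot\ZZ$ for every $l$, every $\ZZ\in E_k$, and every vector $\YY$. Using $\nabla_{\YY}\XX_i=\PP_i\TT\YY+(\nabla_{\YY}\PP_i)\acc$ and Eq.~\eqref{eq:blocks}, we find
\begin{equation}
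    \ZZ\cdot\nabla_{\YY}\XX_i
    =\Bigl(\lambda_i\delta_{ik}+\sum_{l\ne k}\frac{\delta_{ik}-\delta_{il}}{\lambda_k-\lambda_l}\nabla_{\XX_l}\lambda_k\Bigr)\YY\cdot\ZZ.
\end{equation}
Hence $D\XX_i$ is a linear combination of the $\PP_k$ and is symmetric. Locally, $\XX_i=\nabla U_i$ and $U=\sum_iU_i$.

On a smaller dense open set, each $\XX_i$ is locally either identically zero or nowhere zero. Those of the first kind contribute constants to $U$. For the others,
\begin{equation}
    \nabla|\XX_i|^2=2\nabla_{\XX_i}\XX_i=2\PP_i\TT\XX_i=2\lambda_i\nabla U_i,
\end{equation}
so $|\XX_i|$ is locally a function of $U_i$. Define $h_i=\int\dd U_i/|\XX_i|$. Then $U_i=f_i(h_i)$, and the gradients $\nabla h_i=\XX_i/|\XX_i|$ are orthonormal. A constant potential trivially has the form \eqref{eq:normalform}, so (c) follows.

\subsection{Exact deformation}

Assume Eq.~\eqref{eq:normalform}, and put $\nn_i=\nabla h_i$ and $\HH_i=D^2h_i$. Orthonormality gives $\HH_i\nn_j+\HH_j\nn_i=\mathbf0$. In particular,
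\begin{equation}
    \HH_i\nn_i=\mathbf0,\qquad \nabla_{\nn_i}\HH_i=-\HH_i^2,\qquad \nn_j\cdot\HH_i\nn_j=0,
    \label{eq:eikonal}
\end{equation}
where the second identity is the derivative of the first. Differentiating the third along $\nn_i$ gives
\begin{equation}
    0=-|\HH_i\nn_j|^2+2\HH_j\nn_i\cdot\HH_i\nn_j=-3|\HH_i\nn_j|^2,
\end{equation}
which is the flat case of O'Neill's submersion formula \citep{ONeill1966}. Thus $\HH_i\nn_j=\mathbf0$. One more derivative shows that $\HH_i\HH_j=-\nabla_{\nn_j}\HH_i$ is symmetric. The symmetric matrices $\HH_i$ and $\nn_i\nn_i^\top$, $1\le i\le N$, therefore all commute.

Because $\nabla_{\nn_j}\nn_i=\mathbf0$, the $\nn_i$ are locally constant on the affine plane that they span through $\rr_0$, and the $h_i$ are Cartesian coordinates on it. The acceleration is tangent to this plane, and the motion separates:
\begin{equation}
    F_\tau(\rr_0)=\rr_0+\sum_is_i\bigl(\tau,h_i(\rr_0)\bigr)\,\nn_i(\rr_0).
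\end{equation}
Here $s_i(t,h)$ solves $\ddot s_i=(\partial_hf_i)(h+s_i)$ with zero initial data. It follows that
\begin{equation}
    \begin{aligned}
    DF_\tau&=\Id+\sum_i\bigl(\partial_hs_i\,\nn_i\nn_i^\top+s_i\HH_i\bigr),\\
    \TT&=\sum_i\bigl(\partial_h^2f_i\,\nn_i\nn_i^\top+\partial_hf_i\,\HH_i\bigr).
    \end{aligned}
\end{equation}
These matrices are symmetric and commute, which proves (d).

Finally, suppose that $U$ is analytic and $\Omega$ is connected. The pairs $(\rr_0,\tau)$ whose trajectories remain in $\Omega$ up to time $\tau$ form a connected open set, on which $[\CC_\tau,\TT]$ is analytic. If (a) holds on some open subset of $\Omega$, then (d) makes the commutator vanish on an open set of such pairs, and hence on all of them. This completes the proof.

Each $h_i$ is locally a signed distance to a hypersurface. Examples include potentials separable in Cartesian coordinates, central potentials, and functions of the distance to an arbitrary smooth surface. Exact alignment means that every tendex line of a simple eigenvalue is a Cauchy--Green tensorline. The ordering of the principal stretches agrees with that of the tidal eigenvalues for small $\tau$, but may change later.

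\begin{remark}
    The same potentials are the only ones for which release from rest is omni-potential in the sense of \textup{\citep{FrischEtAl2012}}, which requires $\JJ$ to be symmetric. Indeed, Eq.~\eqref{eq:J} gives $\JJ-\JJ^\top=\frac1{144}t^6[\TT',\TT]+O(t^8)$, forcing \eqref{eq:A}. The only terms in the $t^8$ coefficient of $\JJ$ that can then be asymmetric are $\frac1{56}(\frac12\NN\TT+\frac1{30}\TT\NN)$. Hence $\JJ-\JJ^\top=\frac1{120}t^8[\NN,\TT]+O(t^{10})$, forcing \eqref{eq:B}.
\end{remark}

\section{Vacuum fields in three dimensions}
\label{sec:vacuum}

Let $U$ now be harmonic on a connected open set $\Omega\subset\mathbb R^3$, and write $\rho^2=x^2+y^2$. We prove that \emph{condition \eqref{eq:A} holds on a nonempty open set if and only if, up to a rigid change of coordinates and an additive constant, $U$ is one of}
\begin{subequations}\label{eq:list}
\begin{align}
    U&=\text{a harmonic polynomial of degree at most two},\label{eq:quadratic}\\
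    U&=m/|\rr|,\label{eq:point}\\
    U&=m\log\rho+A\bigl(z^2-\tfrac12\rho^2\bigr)+Bz,\label{eq:line}\\
    U&=m\log|\sin\kappa(x+\mathrm iy)|+Bz,\label{eq:row}
\end{align}
\end{subequations}
\emph{with real constants $m\ne0$, $\kappa>0$, $A$, and $B$. The first three families are exactly aligned at all times, and the fourth violates \eqref{eq:B}.} Equation~\eqref{eq:row} is the potential of a row of identical parallel line masses with spacing $\pi/\kappa$.

Sections~\ref{sec:repeated}--\ref{sec:existence} assume \eqref{eq:A} and derive the list, and Sec.~\ref{sec:rates} checks each family. Harmonic functions are analytic, so it is enough to identify $U$ on one open subset. We therefore shrink the domain freely, and may take any given function to be either identically zero or nowhere zero.

\subsection{A repeated eigenvalue}
\label{sec:repeated}

Suppose that $\TT$ has a repeated eigenvalue throughout. Either $\TT=0$, or $\TT=\nu(\Id-3\nn\nn^\top)$ with $\nu\neq0$ and $|\nn|=1$. Let $\YY$ and $\ZZ$ be perpendicular to $\nn$. For an orthonormal such pair, $S(\YY,\ZZ,\ZZ)=S(\ZZ,\YY,\ZZ)$ gives $\nabla_{\YY}\nu=0$. Next, $S(\YY,\nn,\nn)=S(\nn,\YY,\nn)$ gives $\nabla_{\nn}\nn=\mathbf0$. Lastly, $S(\nn,\YY,\ZZ)=S(\YY,\nn,\ZZ)$ gives $(\nabla_{\nn}\nu)\,\YY\cdot\ZZ=-3\nu\,\ZZ\cdot\nabla_{\YY}\nn$. Together,
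\begin{equation}
    D\nn=\chi(\Id-\nn\nn^\top),\qquad \nabla\nu=-3\nu\chi\nn
\end{equation}
for a scalar $\chi$. Thus $\nn=\nabla s$ locally, and $\nu$ and $\chi$ depend only on $s$. The second identity in Eq.~\eqref{eq:eikonal} becomes $\dd\chi/\dd s=-\chi^2$.

If $\chi=0$, then $\TT$ is constant and we obtain Eq.~\eqref{eq:quadratic}. Otherwise $\chi=1/s$ after a shift of $s$. Then $\rr-s\nn$ is a fixed point, which we take as the origin, and $\nu\propto s^{-3}$. Hence $U=m/|\rr|+\mathbf b\cdot\rr$ for a constant vector $\mathbf b$. Condition \eqref{eq:A} requires $\nn'=(\Id-\nn\nn^\top)\mathbf b/s$ to vanish on an open set. So $\mathbf b=\mathbf0$, which is Eq.~\eqref{eq:point}.

\subsection{A fixed principal direction}
\label{sec:fixed}

Suppose that the eigenvalues are distinct and that one eigenvector is constant, along the $z$ axis. Then $U_{xz}=U_{yz}=0$, and harmonicity gives
\begin{equation}
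    U=\re\phi(\zeta)+A\bigl(z^2-\tfrac12|\zeta|^2\bigr)+Bz,\qquad \zeta=x+\mathrm iy,
\end{equation}
with $\phi$ holomorphic. Put $v=\phi_\zeta$. The horizontal acceleration is $\bar v-A\zeta$, and $U_{xx}-U_{yy}-2\mathrm iU_{xy}=2v_\zeta\ne0$. One horizontal eigenvector thus makes the angle $\theta=-\frac12\arg v_\zeta$ with the $x$ axis. With $g=v_{\zeta\zeta}/v_\zeta$, condition \eqref{eq:A} reads
\begin{equation}
    \im\bigl[g\,(\bar v-A\zeta)\bigr]=0.
    \label{eq:planar}
\end{equation}
Its Laplacian is proportional to $\im(g_\zeta\overline{v_\zeta})$. The holomorphic function $g_\zeta/v_\zeta$ is therefore real, so $g=pv+q$ with constants $p\in\mathbb R$ and $q\in\mathbb C$. Equation~\eqref{eq:planar} now says that another holomorphic function is real:
\begin{equation}
    \bar q\,v+A\zeta\,(pv+q)=\text{constant}.
    \label{eq:planar2}
\end{equation}
There are three possibilities.
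\begin{itemize}
    \item If $p=0$, then $v$ is affine, by $g=0$ when $q=0$ and by Eq.~\eqref{eq:planar2} otherwise. This gives Eq.~\eqref{eq:quadratic}.

    \item If $p\ne0$ and $A\ne0$, moving the origin to $\zeta_0$ replaces $v$ by $v-A\bar\zeta_0$ and $q$ by $q+pA\bar\zeta_0$. We may thus take $q=0$. Then $v=m/\zeta$, and $g=pv$ makes $m=-2/p$ real. This gives Eq.~\eqref{eq:line}.

    \item If $p\ne0$ and $A=0$, then $q=0$ because $v$ is not constant. Integrating $g=pv$ shows that $v_\zeta-\frac12pv^2$ is constant. With $m=-2/p$, the function $\psi=e^{\phi/m}$ therefore has constant $\psi_{\zeta\zeta}/\psi$. It is not a single exponential, since $v_\zeta\ne0$. So it is a multiple of $\zeta-\zeta_0$ or of $\sin\kappa(\zeta-\zeta_0)$. A translation and a rotation give Eq.~\eqref{eq:line} or Eq.~\eqref{eq:row}.
\end{itemize}

\subsection{Existence of a fixed principal direction}
\label{sec:existence}

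To complete the list, we show that some eigenvector must be constant when the eigenvalues are distinct. Let $\xxi_1,\xxi_2,\xxi_3$ be an orthonormal eigenframe, in no particular order, and write $\partial_i=\nabla_{\xxi_i}$ and $a_i=\acc\cdot\xxi_i$. In this subsection $i,j,k$ denote distinct indices, and $\sum_j$ runs over $j\ne i$.

\subsubsection{Structure of the eigenframe}

We first show that $S(\xxi_1,\xxi_2,\xxi_3)=0$. Otherwise Eq.~\eqref{eq:beta} makes all $\beta_{jk}$ equal, so $D^2W=\alpha\Id+\beta\TT$. The symmetry $D^3W(\xxi_i,\xxi_j,\xxi_j)=D^3W(\xxi_j,\xxi_i,\xxi_j)$ then gives $\partial_i\alpha+\lambda_j\partial_i\beta=0$ for both $j\neq i$, so $\alpha$ and $\beta$ are constant. By Eq.~\eqref{eq:W}, $\tr\TT^2=\Delta W=3\alpha$ is constant as well. But the entries of $\TT$ are harmonic, so $0=\Delta\tr\TT^2=2|S|^2$, a contradiction.

Define $\gamma_{ij}=S(\xxi_i,\xxi_i,\xxi_j)/(\lambda_i-\lambda_j)$. Differentiating the eigenvalue equations now gives
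\begin{equation}
    \partial_i\xxi_j=-\gamma_{ij}\xxi_i,\qquad
    \partial_i\xxi_i=\sum_j\gamma_{ij}\xxi_j,\qquad
    \partial_j\lambda_i=(\lambda_i-\lambda_j)\gamma_{ij}.
    \label{eq:frame}
\end{equation}
Thus $\xxi_i$ is constant if every $\gamma$ carrying the index $i$ vanishes. Also $[\partial_k,\partial_i]=\gamma_{ik}\partial_i-\gamma_{ki}\partial_k$. Applying this commutator to $\xxi_j$ and taking the $\xxi_i$ component gives Lam\'e's equation,
\begin{equation}
    \partial_k\gamma_{ij}=\gamma_{ik}(\gamma_{ij}-\gamma_{kj}).
    \label{eq:lame}
\end{equation}
Condition \eqref{eq:A}, or $\xxi_i'=\mathbf0$, becomes
\begin{equation}
    a_i\gamma_{ij}=a_j\gamma_{ji}=:c_{ij}.
    \label{eq:cij}
\end{equation}
By Eqs.~\eqref{eq:mu} and \eqref{eq:transport}, $a_i'=\lambda_ia_i$ and $\gamma_{ij}'=-\lambda_i\gamma_{ij}$, so $c_{ij}'=0$.

\subsubsection{All conserved coefficients vanish}

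Suppose that every $c_{ij}$ is zero. Then $\gamma_{ij}=0$ whenever $a_i\ne0$. At least one $a_i$ is nonzero, since $\TT\ne0$. If all three are nonzero, the whole frame is constant.

If only $a_3$ vanishes, only $\gamma_{31}$ and $\gamma_{32}$ can be nonzero. Then $\partial_1$ and $\partial_2$ commute, and $\partial_2\lambda_1=\partial_1\lambda_2=0$. Since $\lambda_3=-\lambda_1-\lambda_2$, Eqs.~\eqref{eq:frame} and \eqref{eq:lame} give
\begin{equation}
    0=\partial_2\partial_1\lambda_3=\partial_2\bigl[(\lambda_3-\lambda_1)\gamma_{31}\bigr]=3\lambda_3\gamma_{31}\gamma_{32}.
\end{equation}
If $\lambda_3\equiv0$, Eq.~\eqref{eq:frame} gives $\gamma_{31}=0$. In every case $\gamma_{31}$ or $\gamma_{32}$ vanishes, so $\xxi_1$ or $\xxi_2$ is constant.

If $a_2=a_3=0$, then $\gamma_{12}=\gamma_{13}=0$ and $\nabla W=\lambda_1\nabla U$, so $W$ is a function of $U$. So are $\lambda_1=\dd W/\dd U$ and $\tr\TT^2=\Delta W=2W\,\dd^2W/\dd U^2$. All three eigenvalues are thus constant on equipotentials, and Eq.~\eqref{eq:frame} gives $\gamma_{23}=\gamma_{32}=0$. The pair $\xxi_2,\xxi_3$ is then a parallel tangent frame on each equipotential, whose Gaussian curvature $\gamma_{21}\gamma_{31}$ must vanish. Hence $\xxi_2$ or $\xxi_3$ is constant.

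\subsubsection{A nonzero conserved coefficient}

Suppose instead that $c:=c_{12}\ne0$, so that $a_1a_2\ne0$. Set $u_{ij}=a_i\gamma_{ji}$ and $X_i=a_i\partial_i$. Then
\begin{equation}
    u_{ij}'=(\lambda_i-\lambda_j)u_{ij}=-X_i\lambda_j.
    \label{eq:uprime}
\end{equation}
The vanishing trace gives $X_i\lambda_i=\sum_ju_{ij}'$, so $\lambda_i'=\sum_j(u_{ij}-u_{ji})'$. Therefore
\begin{equation}
    \lambda_i=I_i+\sum_j(u_{ij}-u_{ji}),\qquad I_i'=0.
    \label{eq:I}
\end{equation}
Differentiating $a_i=\acc\cdot\xxi_i$, and using Eqs.~\eqref{eq:frame}--\eqref{eq:cij}, we also obtain
\begin{equation}
    \begin{gathered}
    X_ia_j=-u_{ij}a_j,\qquad
    \partial_ia_i=\lambda_i+\sum_ju_{ji}=I_i+\sum_ju_{ij},\\
    X_iu_{jk}=-u_{ij}u_{jk}+u_{ik}(u_{jk}-u_{ji}).
    \end{gathered}
    \label{eq:Xu}
\end{equation}
If $u_{23}\equiv0$, the last identity gives $u_{13}u_{21}=0$, and so $u_{13}=0$. The converse follows by symmetry. In that case $\gamma_{31}=\gamma_{32}=0$, Eq.~\eqref{eq:cij} gives $\gamma_{13}=\gamma_{23}=0$, and $\xxi_3$ is constant. We need only rule out $u_{13}u_{23}\ne0$, which we assume from now on.

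The operator $X_1$ commutes with $\nabla_{\acc}$, because $\XX_1'-\TT\XX_1=\mathbf0$. Both $L:=X_1\log|c|$ and $X_1I_2$ are therefore constant along field lines. Since $u_{12}=ca_1/a_2$ and $u_{21}=ca_2/a_1$, Eqs.~\eqref{eq:uprime}--\eqref{eq:Xu} give
\begin{align*}
    X_1\lambda_2&=u_{12}(I_2-I_1+2u_{21}-2u_{12}+u_{23}-u_{32}-u_{13}+u_{31}),\\
    X_1(u_{12}-u_{21})&=L(u_{12}-u_{21})+(u_{12}+u_{21})(I_1+2u_{12}+u_{13}),\\
    X_1(u_{32}-u_{23})&=u_{12}(u_{32}-u_{31}+u_{23})+u_{13}(u_{21}-u_{32}-u_{23}).
\end{align*}
Their sum is
\begin{equation}
    \begin{aligned}
    X_1I_2={}&(I_2+L)u_{12}+(I_1-L)u_{21}+4c^2\\
    &+2u_{12}u_{23}+2u_{21}u_{13}-u_{13}u_{32}-u_{13}u_{23}.
    \end{aligned}
    \label{eq:integral}
\end{equation}

Fix any point, mark values there by a superscript $0$, and follow its field line. Define $b_i>0$ by $b_i'=-\lambda_ib_i$ and $b_i^0=1$, so that $u_{ij}=u_{ij}^0b_j/b_i$. Multiplying Eq.~\eqref{eq:integral} by $b_1b_2$ shows that the arc $(b_1:b_2:b_3)$ lies on the projective conic
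\begin{equation}
    Q(b_1,b_2)+2b_3\bigl(u_{12}^0u_{23}^0b_2+u_{21}^0u_{13}^0b_1\bigr)-u_{13}^0u_{23}^0b_3^2=0,
    \label{eq:conic}
\end{equation}
where $Q$ is a quadratic form with constant coefficients. The arc is analytic, and it is regular because $\lambda_1\ne\lambda_2$. Let $\Gamma$ be the irreducible complex component of the conic that contains it. Thus $\Gamma$ is either a smooth conic or a line.

\subsubsection{Exclusion of the conic and the line}

By Eq.~\eqref{eq:I}, the $\lambda_i$ extend to rational functions on $\Gamma$. The affine coordinates
\begin{equation}
    s=\frac1{u_{12}}=\frac{b_1}{u_{12}^0b_2},\qquad
    w=\frac{u_{13}}{u_{12}}=\frac{u_{13}^0b_3}{u_{12}^0b_2}
\end{equation}
satisfy $(\lambda_2-\lambda_3)\,\dd s/s=(\lambda_2-\lambda_1)\,\dd w/w$ on the arc, and hence on all of $\Gamma$. Consider a point of $\Gamma$ with $s=0$ and $w=w_*\neq0$. Near it, $s\lambda_1$, $s\lambda_2$, and $s\lambda_3$ equal $1+w$, $-1$, and $-w$, up to $O(s)$. Thus
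\begin{equation}
    \bigl(w-1+O(s)\bigr)\frac{\dd s}{s}=-\bigl(w+2+O(s)\bigr)\frac{\dd w}{w}.
    \label{eq:residue}
\end{equation}
The right side has no pole, so the residue on the left must vanish: $w_*=1$. Moreover, $s$ cannot have a double zero there. If it did, $w-1$ would be a local coordinate on $\Gamma$, and Eq.~\eqref{eq:residue} at that point would read $2\,\dd w=-3\,\dd w$.

On the line $b_1=0$, Eq.~\eqref{eq:conic} takes the form $w^2-2w+\text{constant}=0$. If $\Gamma$ were the whole conic, each root would be $0$ or $1$. Since the roots add to $2$, both would be $1$, giving the double zero just excluded.

So $\Gamma$ is a line. The coefficient of $b_3^2$ in Eq.~\eqref{eq:conic} is nonzero, so this line can be written $b_3=\alpha_1b_1+\alpha_2b_2$. Neither coefficient vanishes, since $\lambda_3$ differs from $\lambda_1$ and $\lambda_2$. The condition $w_*=1$ and its counterpart under $1\leftrightarrow2$ give $\alpha_2=u_{12}^0/u_{13}^0$ and $\alpha_1=u_{21}^0/u_{23}^0$. Put $x_1=\alpha_1b_1$, $x_2=\alpha_2b_2$, and $x_3=b_3=x_1+x_2$. Using Eq.~\eqref{eq:cij} for $u_{31}$ and $u_{32}$, we find
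\begin{equation}
    u_{ij}=\varepsilon_i\frac{x_j}{x_i},\qquad
    \varepsilon_1=\alpha_1u_{13}^0,\quad
    \varepsilon_2=\alpha_2u_{23}^0,\quad
    \varepsilon_3=\frac{(a_3^0)^2\gamma_{31}^0\gamma_{32}^0}{c}.
\end{equation}
Note that $\varepsilon_1\varepsilon_2=u_{12}^0u_{21}^0=c^2>0$. Differentiating $x_3=x_1+x_2$ gives $\lambda_1x_1+\lambda_2x_2-\lambda_3x_3=0$, which by Eq.~\eqref{eq:I} is
\begin{equation}
    (I_1-I_3+2\varepsilon_1+4\varepsilon_2)x_1+(I_2-I_3+4\varepsilon_1+2\varepsilon_2)x_2
    =\varepsilon_3\frac{x_1^2+x_2^2+x_3^2}{x_3}.
\end{equation}
This is an identity on $\Gamma$. The pole at $x_3=0$ must be absent, so $\varepsilon_3=0$ and $a_3^0=0$. Both coefficients on the left then vanish. Adding them and using $I_1+I_2+I_3=0$ gives $I_3=2(\varepsilon_1+\varepsilon_2)\neq0$.

The starting point was arbitrary, so $a_3\equiv0$, and hence $u_{31}=u_{32}=0$. But then Eq.~\eqref{eq:Xu} gives $I_3=\partial_3a_3=0$. This contradiction shows that some eigenvector is constant. Section~\ref{sec:fixed} applies, and the list \eqref{eq:list} is complete.

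\subsection{Exact, quartic, and quadratic misalignment}
\label{sec:rates}

The potentials \eqref{eq:quadratic}--\eqref{eq:line} have the form \eqref{eq:normalform}. Their distance functions are, respectively, the principal Cartesian coordinates, $|\rr|$, and the pair $(\rho,z)$. By Sec.~\ref{sec:general}, they satisfy $[\CC_\tau,\TT]=0$ for as long as the trajectory remains in $\Omega$.

For the row \eqref{eq:row}, $\phi=m\log\sin\kappa\zeta$, so $v=m\kappa\cot\kappa\zeta$ and $v_\zeta=-m\kappa^2\csc^2\kappa\zeta$. The eigenvector angle is then $\theta=\im\phi/m+\text{constant}$. Hence $\nabla_{\acc}\theta=\im(v\bar v)/m=0$, and \eqref{eq:A} holds. The vector $\TT\acc=\nabla W$ is horizontal, with complex form $v\overline{v_\zeta}$. Since $v^2=-mv_\zeta-m^2\kappa^2$,
\begin{equation}
    \nabla_{\TT\acc}\theta=\frac1m\im\bigl(v^2\overline{v_\zeta}\bigr)=-m^2\kappa^4\im\csc^2\kappa\zeta.
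\end{equation}
By Eq.~\eqref{eq:angle4}, the horizontal Cauchy--Green directions are rotated from the tendex directions through the angle
\begin{equation}
    \delta\theta=\frac{m^2\kappa^4\tau^4}{180}\im\csc^2\kappa\zeta+O(\tau^6).
\end{equation}
The coefficient is nonzero on a dense open set, so \eqref{eq:B} fails. In particular, $o(\tau^6)$ cannot be replaced by $O(\tau^6)$ in statement (a). Taking $B=0$ and removing or adding flat directions gives the same conclusion in every dimension $n\ge2$.

For every other vacuum field, the analytic tensor $[\TT',\TT]$ is nonzero on a dense open set. On a dense open part of it, Eq.~\eqref{eq:angle2} shows that at least one principal direction deviates at order exactly $\tau^2$.

This includes the exterior field of any bounded source with $\TT\not\equiv0$, unless that field is an exact monopole and no uniform acceleration is added. Indeed, its tidal tensor decays at infinity, which excludes Eq.~\eqref{eq:quadratic}, and it has no singular lines, which excludes Eqs.~\eqref{eq:line} and \eqref{eq:row}.

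The lunar model of \citep{BeronVera2026} is an example. In the plane $z=0$, the Moon is held at $(d,0)$, and Earth's acceleration $(kd,0)$, with $k=GM/d^3$, is subtracted from the lunar attraction. The stretching direction has the Moon-centered polar angle $\theta$, so $\nabla_{\acc}\theta=-kd\,\partial_x\theta$. Equation~\eqref{eq:angle2} gives
\begin{equation}
    \delta\theta=\frac{k\tau^2}{12}\,\frac{y\,d}{(x-d)^2+y^2}+O(\tau^4).
\end{equation}
The stretchlines therefore leave the Moon-centered rays at quadratic order everywhere off the Earth--Moon axis.

\begin{remark}
    This rotation comes entirely from the uniform term, which carries particles across the rays of a Moon held fixed in the accelerated frame. Without that term the field is \eqref{eq:point}, and alignment is exact. Two fields with identical tidal tensors can thus have different finite-time tensorlines.
\end{remark}

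\section{Concluding remarks}

The limiting correspondence between tendex lines and Cauchy--Green tensorlines becomes an identity when the tidal eigenspaces do not turn along $\acc$ or along $\TT\acc$. The recursion \eqref{eq:moments} explains why no third condition arises in any dimension. The potentials that pass both tests are sums of functions of orthogonal distances, and the deformation they produce is a pure strain. For smooth potentials these conclusions are local and hold on a dense open set. For analytic potentials, alignment extends to all release points and times.

In three-dimensional vacuum, the first test is already almost decisive. It leaves three exactly aligned families and the periodic row of line masses, whose misalignment is quartic. In every other vacuum field, the quadratic error in using tendex directions as principal directions of deformation cannot be improved, although Eq.~\eqref{eq:angle2} corrects it from local data.

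Our arguments rely on release from rest in a static potential, and they do not address moving sources, self-gravity, or relativistic fields. The vacuum list is also specific to three dimensions. On complex $2\times2$ matrices, for example, the logarithm of the modulus of the determinant is harmonic and has the form \eqref{eq:normalform}, with the two singular values as distances. We have not classified the harmonic potentials of this form in higher dimensions.

\section*{Data and Software Availability}

All results are analytical and involve neither data nor numerical computation.

\end{document}
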